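\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,theorem}

\newcommand{\QCBZ}{\mathsf{QCB_0}}
\newcommand{\bfSig}{\mathbf{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\bfGamma}{\mathbf{\Gamma}}
\newcommand{\coGamma}{\check{\mathbf{\Gamma}}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Nk}[1]{\mathbb{N}\langle#1\rangle}
\newcommand{\Rk}[1]{\mathbb{R}\langle#1\rangle}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lin}{\mathrm{span}\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theorembodyfont{\normalfont}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hspace*{\fill}$\Box$\par\bigskip}
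\newenvironment{proof*}[1]{{\noindent\bf Proof} (#1){\bf.}}{\hspace*{\fill}$\Box$\par\bigskip}

\begin{document}

\title{An Anderson--Kadec Theorem for\\ Non-Metrizable qcb$_0$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify up to homeomorphism the function spaces $\IR^X$, for all qcb$_0$-spaces $X$, together with a large class of Montel spaces in their sequential topologies. A complete invariant is a degree of subsets of the Cantor space. In particular, two of these spaces are homeomorphic as soon as each embeds into the other. It follows that every countable type over the reals is homeomorphic to a Euclidean space or to a pure type $\Rk{\alpha}$, and that the real analytic functions, the distributions and the continuous functions on the rationals form homeomorphic spaces. All this is proved in ZFC. Under determinacy we obtain a complete list: every hyperprojective space $\IR^X$ is homeomorphic to some $\IR^n$, to $\IR^\IQ$, or to some $\Rk{\alpha}$.
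\end{abstract}

\section{Introduction}\label{in}

The spaces on which Computable Analysis operates are the qcb$_0$-spaces, i.e.\ the $T_0$-quotients of countably based spaces. They form a cartesian closed category \cite{sch:phd,ELS04}, so each of them gives rise to a space $\IR^X$ of continuous real functions. The usual separable locally convex spaces also belong to this category, once they are given the topology determined by their convergent sequences. The first structural question about all these spaces is which of them are homeomorphic. In the metrizable case the answer is the Anderson--Kadec theorem \cite{an66,ka67,bp75}: every separable Fr\'echet space is homeomorphic to some $\IR^n$ or to $\IR^\omega$.

Beyond metrizability, classifications are known for spaces assembled from metrizable ones by countable limits. Mankiewicz \cite{ma74} classified the LF-spaces and Banakh \cite{ba00} the strong duals of nuclear LF-spaces. Gruenhage, Tsaban and Zdomskyy \cite{gtz} identified the spaces of two-valued functions on zero-dimensional Polish spaces whose compact-open topology is sequential but not metrizable. These results do not reach the space of continuous functionals on $\IR^\IR$. To organize spaces of this size, Schr\"oder and Selivanov \cite{scs} introduced the hyperprojective hierarchy of qcb$_0$-spaces, which measures the descriptive complexity of admissible representations. They also defined the spaces $\Rk{\alpha}$ of real functionals of countable type $\alpha$ and proposed to study their relation to the hierarchy.

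In this paper we show that descriptive complexity, suitably measured, determines the topology. We consider all spaces $\IR^X$, with no restriction on the qcb$_0$-space $X$. We also consider all Montel spaces which admit a regularization procedure, such as convolution, and are not inductive limits of sequences of metrizable subspaces. To each non-metrizable space of either kind we attach a subset of the Cantor space, its \emph{degree}. Two such spaces are homeomorphic iff their degrees are equivalent, iff each embeds into the other (Theorem~\ref{th:main}). The degree of $\Rk{\alpha+1}$, for $\alpha\geq1$, is a complete $\bfSig^1_\alpha$-set. Under hyperprojective determinacy, the list
\[
 \IR^0,\ \IR^1,\ \IR^2,\ \dotsc,\quad \Rk{1}\cong\IR^\omega,\quad \IR^\IQ,\quad
 \Rk{2},\ \Rk{3},\ \dotsc,\ \Rk{\alpha},\ \dotsc\qquad(\alpha<\omega_1)
\]
contains every hyperprojective space $\IR^X$ exactly once up to homeomorphism (Theorem~\ref{th:list}). Determinacy is used only for this list and its analogue for Montel spaces, and it cannot simply be dropped. Our homeomorphisms refer to the sequential topologies, whereas \cite{ma74,ba00} treat the locally convex ones.

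Several tools are adapted from earlier work. Our approximation lemma is a version of Normann's density with probabilistic selection \cite{no09}. Our extension lemma follows Dugundji \cite{du51}, and its scalar case is due to Schr\"oder \cite{sch:tietze}. The back-and-forth argument along a tower is the one in Sakai's characterization of $\IR^\infty$ \cite{sa84}. We also use the ideas behind Mazur's construction of basic sequences and the Bartle--Graves splitting (see \cite{bp75}).

The next section collects preliminaries, and Section~\ref{sec:test} introduces the order on degrees. Section~\ref{sec:unique} contains a general uniqueness theorem, whose hypotheses are verified for function spaces in Section~\ref{sec:fun} and for Montel spaces in Section~\ref{sec:montel}. In Section~\ref{sec:class} we derive the classification and relate it to the hyperprojective hierarchy. Section~\ref{sec:final} discusses the limits of the results.

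\section{Notation and preliminaries}\label{prelim}

\subsection{Notation}

We write $\calC=2^\omega$ for the Cantor space, $Q=[0,1]^\omega$ for the Hilbert cube, and $T$ for the set of finite binary strings with the prefix order $\sqsubseteq$. For $u\in\calC$, $u|n$ is the prefix of length $n$. For $t\in T$, $[t]\subseteq\calC$ is the set of extensions of $t$. For $D\subseteq\calC$, $T_D$ is the tree of prefixes of elements of $D$. We put $r^+=\max\{r,0\}$. On any countable index set, $\#$ denotes a fixed injection into the positive integers.

\subsection{qcb$_0$-spaces and locally convex spaces}

We refer to \cite{sch:phd,ELS04} for the following facts. A \emph{pseudobase} of a space is a family of sets such that, whenever $x_l\to x\in U$ with $U$ open, some member is included in $U$ and contains $x$ and almost all $x_l$. The qcb$_0$-spaces are the sequentializations of the $T_0$-spaces with a countable pseudobase. They are hereditarily Lindel\"of, so any intersection of zero sets is a zero set. Products and subspaces are always formed in the category $\QCBZ$. Thus an \emph{embedding} is an injection which preserves and reflects convergence of sequences to points. We write $\cong$ for homeomorphism.

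A \emph{locally convex qcb$_0$-space} is the sequentialization $E$ of a real Hausdorff locally convex space $(E,\tau)$ with a countable pseudobase. A \emph{disk} is a non-empty $\tau$-closed absolutely convex set. Boundedness, neighbourhoods of $0$, sequential completeness and sums of series refer to $\tau$. The exponential $\IR^X$ is such a space, with $\tau$ the compact-open topology. In it, $f_l\to f$ iff $f_l(x_l)\to f(x)$ whenever $x_l\to x$.

We call $X$ \emph{quasi-normal} (cf.\ \cite{sch:tietze}) if it is the sequentialization of a regular $T_1$-topology $\tau$ with a countable pseudobase. This class contains the locally convex qcb$_0$-spaces and is closed under subspaces and countable products. Let $N_0,N_1,\dotsc$ be the $\tau$-closures of the members of the pseudobase. By regularity:
\begin{itemize}
\item[$(*)$] if $x_l\to x$ and every $N_i$ containing almost all $x_l$ contains almost all $y_l$, then $y_l\to x$.
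\end{itemize}
Since $\tau$ is perfectly normal, there is a $\tau$-continuous injection $\iota\colon X\to Q$ with $N_i=\iota^{-1}(F_i)$ for closed sets $F_i\subseteq Q$. We keep this notation throughout.

\subsection{The hyperprojective hierarchy}\label{sub:hier}

We use the pointclasses of \cite{scs}, indexed as follows. Let $\bfSig^1_0=\bfSig^0_2$, $\bfGamma_{\beta+1}=\bfSig^1_\beta$, and for limit $\lambda$ let $\bfGamma_\lambda$ consist of the countable unions of sets from $\bfSig^1_{<\lambda}=\bigcup_{\beta<\lambda}\bfSig^1_\beta$. For $1\leq\alpha<\omega_1$, $\coGamma_\alpha$ is the dual class of $\bfGamma_\alpha$, and $\bfSig^1_\alpha$ consists of the projections of $\coGamma_\alpha$-sets along $\omega^\omega$. On $\calC$ the classes $\bfGamma_\alpha$ increase strictly, and none is self-dual.

A space is in $\QCBZ(\bfGamma)$ if it has an admissible representation $\delta$ with $\{(p,q)\mid\delta(p)=\delta(q)\}\in\bfGamma$. It is \emph{hyperprojective} if it is in some $\QCBZ(\bfSig^1_\alpha)$. The real functionals of countable types are
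\[
 \Rk{0}=\IR,\qquad \Rk{\alpha+1}=\IR^{\Rk{\alpha}},\qquad \Rk{\lambda}=\prod_{\alpha<\lambda}\Rk{\alpha},
\]
and the Kleene--Kreisel spaces $\Nk{\alpha}$ are defined likewise from $\omega$. We need three results of \cite{scs}, valid for $1\leq\alpha<\omega_1$.
\begin{itemize}
\item[(H1)] If $X\in\QCBZ(\bfSig^1_\alpha)$ and $Y\in\QCBZ(\bfPi^1_\alpha)$, then $Y^X\in\QCBZ(\bfPi^1_\alpha)$ (Proposition~4.3).
\item[(H2)] $\Nk{\alpha},\Rk{\alpha}\in\QCBZ(\coGamma_\alpha)$ (Propositions~4.3 and~4.4; see Theorem~6.4 and Section~8).
\item[(H3)] Every non-empty $\bfSig^1_\alpha$-subset of $\omega^\omega$ is a continuous image of $\Nk{\alpha}$ (Theorem~6.1).
\end{itemize}

\subsection{Approximation and extension}

\begin{lemma}\label{l:approx}
Let $X$ be quasi-normal and $\emptyset\neq A\subseteq X$. There are disjoint finite sets $P_1,P_2,\dotsc$, partitions of unity $(\lambda_p)_{p\in P_k}$ on $Q$, and points $s_p\in A$ with the following property. If $x_l\to x\in A$, $k_l\to\infty$, $p_l\in P_{k_l}$ and $\lambda_{p_l}(\iota x_l)>0$, then $s_{p_l}\to x$.
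\end{lemma}

\begin{proof}
Cover $Q$ by finitely many open balls of radius at most $2^{-k}$, with centres $y_p$ ($p\in P_k$), such that the ball around $y_p$ misses every $F_i$ with $i<k$ and $y_p\notin F_i$. Let $(\lambda_p)$ be subordinate to this cover. Choose $s_p$ in $A\cap\bigcap\{N_i\mid i<j,\ y_p\in F_i\}$, where $j\leq k$ is the largest number for which this set is non-empty.

Suppose that $N_i$ contains almost all $x_l$. Then $y_{p_l}\in F_i$ for large $l$. Since $y_{p_l}\to\iota x$, for large $l$ every $F_{i'}$ with $i'\leq i$ which contains $y_{p_l}$ contains $\iota x$. So $x$ witnesses that $j>i$ in the choice of $s_{p_l}$, and $s_{p_l}\in N_i$. Now apply $(*)$.
\end{proof}

We call the points $s_p$, $p\in P_k$, the \emph{vertices} of level $k$. A vertex $s_p$ is \emph{active} at $y\in Q$ if $\lambda_p(y)>0$, and at $x\in X$ if it is active at $\iota x$.

\begin{lemma}\label{l:ext}
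Let $M$ be a non-empty convex subset of a locally convex qcb$_0$-space.
\begin{enumerate}
\item If $A$ is a zero set in a quasi-normal space $X$, every continuous $f\colon A\to M$ extends continuously to $X$.
\item There is a continuous $h\colon M\times[0,1]\to M$ such that $h(x,0)=x$ and each set $h(M\times[r,1])$, $r>0$, lies in the convex hull of a finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$. Put $h(x,1/k)=\sum_{p\in P_k}\lambda_p(\iota x)f(s_p)$ and interpolate linearly in the second argument. By Lemma~\ref{l:approx} and local convexity, $h(x_l,r_l)\to f(x)$ whenever $x_l\to x\in A$ and $r_l\to0$. If $d\colon X\to[0,1]$ has zero set $A$, extend $f$ by $h(x,d(x))$. For (2) take $X=A=M$ and $f=\mathit{id}$.
\end{proof}

An \emph{fc-embedding} is an embedding between quasi-normal spaces whose range is functionally closed, i.e.\ a zero set. By Lemma~\ref{l:ext}, a zero set of a zero set is a zero set. Hence fc-embeddings are closed under composition, and they are clearly closed under countable products. A section $s$ with retraction $r$ is an fc-embedding, its range being $\{y\mid\iota sry=\iota y\}$. Conversely, by Lemma~\ref{l:ext}, every fc-embedding of a non-empty convex set is a section.

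\section{Degrees of sets and test spaces}\label{sec:test}

Here we define the order in which our invariant takes its values, and represent it by embeddability.

For $A,B\subseteq\calC$, let $A\preceq B$ mean that $A$ is a continuous image of a closed subspace of $\calC\times B$. Equivalently, there is a closed $R\subseteq\calC^2$ with
\[
 A=R^{-1}[B]:=\{u\mid\exists v\in B.\,(u,v)\in R\};
\]
to obtain $R$, take the closure of the graph of the given map in $\calC^3$ and project. This is a preorder, and we write $\equiv$ for the induced equivalence. Let $\bigoplus_kA_k=\bigcup_k0^k1A_k$, which is the topological sum of the $A_k$. Let $\omega A=\bigoplus_kA$ and $\Omega=\omega\{0^\omega\}$. Clearly $\bigcup_kA_k\preceq\bigoplus_kA_k$. The sets $A\preceq\Omega$ are the $\sigma$-compact ones, and $\Omega\preceq A$ for every non-compact $A$.

\begin{definition}
For $D\subseteq\calC$, the \emph{test space} $\Theta(D)$ consists of all $(a,q)\in[0,1]^T\times Q$ such that $a_t\geq a_{t'}$ for $t\sqsubseteq t'$, and for each $u\in D$ there is $n$ with $a_{u|n}=0$. A sequence $(a^l,q^l)$ converges to $(a,q)$ iff it does so coordinatewise and
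\begin{equation}\label{eq:conv}
 \forall u\in D\ \exists n\ \forall l.\ a^l_{u|n}=0 .
\end{equation}
A space is \emph{$D$-controlled} if it fc-embeds into $\Theta(D)$.
\end{definition}

This is the convergence of the weak topology induced by the coordinates and the functions $\sum_nc_na_{u|n}$, where $u\in D$ and $c_n\geq0$. The sets defined by finitely many conditions $a_t=0$ and finitely many rational bounds on coordinates form a pseudobase for it. So $\Theta(D)$ is quasi-normal. Any sequence satisfying \eqref{eq:conv} has a convergent subsequence. When we specify a point of $\Theta(D)$, coordinates which are not mentioned are $0$.

Let $e_t\in\Theta(D)$ be the indicator of the set of prefixes of $t$. Then $\varepsilon e_t\to0$ as $\varepsilon\to0$. On the other hand, if $t_n\sqsupseteq u|n$ and $0<\varepsilon_n\to0$, then
\begin{equation}\label{eq:fan}
 \varepsilon_ne_{t_n}\to0\iff u\notin D .
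\end{equation}
In particular, $\Theta(D)$ is not metrizable for $D\neq\emptyset$.

\begin{proposition}\label{p:test}
\begin{enumerate}
\item If $A\preceq B$, then $\Theta(A)$ is $B$-controlled.
\item If $\Theta(A)$ embeds into $\Theta(B)$, then $A\preceq B$.
\item $\prod_k\Theta(A_k)$ is $\bigoplus_kA_k$-controlled, and $\Theta(\bigoplus_kA_k)$ embeds into $\prod_k\Theta(A_k)$.
\item Every Polish space is $\Omega$-controlled.
\item The space $\calC\setminus D$ is $D$-controlled.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $A=R^{-1}[B]$. For decreasing $a\in[0,1]^T$ define a decreasing $b=b(a)$ by
\[
 b_s=\max\{a_t\mid |t|=|s|,\ R\cap([t]\times[s])\neq\emptyset\},\qquad\max\emptyset=0 .
\]
If $(u,v)\in R$, then $a_{u|n}\leq b_{v|n}$. Conversely, suppose that for every $n$ some $b(a^l)_{v|n}$ is positive. A cluster point $u$ of the witnessing strings satisfies $(u,v)\in R$, and for every $n$ some $a^l_{u|n}$ is positive. So $(a^l)$ satisfies \eqref{eq:conv} for $A$ iff $(b(a^l))$ does for $B$. Identifying $[0,1]^T\times Q$ with $Q$, we see that $(a,q)\mapsto(b(a),(a,q))$ is an embedding. Its range is the zero set defined by ``$a$ is decreasing and $b=b(a)$''.

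2. Let $f$ be an embedding. Choose $0<\varepsilon_t\leq2^{-|t|}$ such that $f(\varepsilon_te_t)=(b^t,q^t)$ is within $2^{-|t|}$ of $f(0)$ in a metric for the product topology. The relation
\[
 R=\{(u,v)\mid\forall n\ \exists t\sqsupseteq u|n.\ b^t_{v|n}>0\}
\]
is closed. If $(u,v)\in R$ with witnesses $t_n$, and $v\in B$, then $f(\varepsilon_{t_n}e_{t_n})$ diverges. So $u\in A$ by \eqref{eq:fan}. Now let $u\in A$. By \eqref{eq:fan}, $(b^{u|k})_k$ violates \eqref{eq:conv} at some $v\in B$. Each single $b^t$ vanishes eventually along $v$. Hence for every $n$ there are infinitely many $k$ with $b^{u|k}_{v|n}>0$, and $(u,v)\in R$.

3. Put $a_{0^k}=1$ and $a_{0^k1t}=a^k_t$, and merge the cube coordinates. For the converse, restrict $a$ to the subtrees $0^k1T$ and store the numbers $a_{0^k}$ in cube coordinates.

4. Map $r\in\IR$ to the point of $\Theta(\{0^\omega\})$ with $a_{0^n}=\min\{1,(|r|-n)^+\}$ and $q_0=\frac12+\frac1\pi\arctan r$. This is an embedding. Its range is the trace on $\Theta(\{0^\omega\})$ of the image of $[-\infty,\infty]$, which is compact in the product topology. Now use (3) and the fact that Polish spaces are closed subspaces of $\IR^\omega$.

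5. Map $u$ to the indicator of its set of prefixes. Again the range is the trace of a compact set.
\end{proof}

Consequently, finite products of $D$-controlled spaces are $D$-controlled, and countable products are $\omega D$-controlled.

\section{A uniqueness theorem}\label{sec:unique}

\begin{definition}
Let $E$ be a locally convex qcb$_0$-space and $\emptyset\neq D\subseteq\calC$. A \emph{$D$-tower} in $E$ is a sequence of disks $M_0\subseteq M_1\subseteq\dotsb$ such that:
\begin{enumerate}
\item every convergent sequence lies in some $M_k$;
\item for every $k$ and every $D$-controlled space $B$ with a point $o$, there are $k'>k$ and an fc-embedding $\theta\colon M_k\times B\to M_{k'}$ with $\theta(x,o)=x$.
\end{enumerate}
A space \emph{has degree $D$} if it is homeomorphic to a $D$-controlled locally convex qcb$_0$-space with a $D$-tower.
\end{definition}

\begin{theorem}\label{th:unique}
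Let $E$ and $E'$ have degrees $D$ and $D'$. Then $E$ embeds into $E'$ iff $E$ is a retract of $E'$, iff $D\preceq D'$. Moreover, $E\cong E'$ iff $D\equiv D'$.
\end{theorem}

\begin{proof}
The map $\theta(0,\cdot)$ shows that every $D$-controlled space, in particular $\Theta(D)$, fc-embeds into $E$. So the first assertion follows from Proposition~\ref{p:test}(1,2) and Lemma~\ref{l:ext}.

Let $D\equiv D'$, and let $(M_k)$, $(M'_l)$ be the towers. Suppose that $f\colon M_k\to M'_l$ is an fc-embedding; for $k=0$ there is one. By Lemma~\ref{l:ext}, $f$ has a left inverse $r$, and there is a retraction $\pi$ of $E'$ onto $M'_l$. The map $y\mapsto(ry,y-fry)$ from $M'_l$ to $M_k\times E'$ has the left inverse $(x,z)\mapsto\pi(fx+z)$. Take $\theta$ for $B=E'$ and $o=0$. Then
\[
 g(y)=\theta(ry,\,y-fry)
\]
is an fc-embedding of $M'_l$ into some $M_{k'}$, $k'>k$, and $gf$ is the inclusion. Repeat this with $g$ in place of $f$, and so on. The unions of the resulting maps are mutually inverse. They are continuous, since every convergent sequence lies in one member of the tower.
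\end{proof}

It remains to find towers. A null sequence $(v_n)$ \emph{escapes} a disk $V$ if $v_n\in(\lin V)\setminus3V$ for all $n$.

\begin{definition}
A \emph{$D$-frame} in $E$ assigns to each $t\in T_D$ a null sequence $(v_{t,n})_n$ and a finite family $\calV_t$ of disks which it escapes, subject to the following conditions.
\begin{itemize}
\item[(F1)] If $\Sigma\subseteq T_D$ is a tree with no branch in $D$, then $\sum_{t\in\Sigma}w_t$ converges unconditionally, and uniformly over all choices of $w_t$ in the absolutely convex hull of $\{v_{t,n}\mid n\in\omega\}$.
\item[(F2)] For each $u\in D$, every convergent sequence lies in a member of $\bigcup_n\calV_{u|n}$.
\item[(F3)] There are disks $E_0\subseteq E_1\subseteq\dotsb$, each escaped by a null sequence, such that every convergent sequence lies in some $E_k$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:frame}
A sequentially complete, $D$-controlled, locally convex qcb$_0$-space $E$ with a $D$-frame has a $D$-tower.
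\end{theorem}

The proof rests on a selection lemma which prevents cancellation in infinite sums. By the Lindel\"of property, given countably many $\tau$-closed sets, there are $\tau$-continuous seminorms $q_j$ such that $\|x\|=\sum_j2^{-j}\min\{1,q_j(x)\}$ defines a metric in which these sets are closed. Distances refer to such a metric, chosen for the disks under consideration.

\begin{lemma}\label{l:hump}
For each $m\geq1$ let $C_m$ be a compact subset of a finite-dimensional subspace of $E$, and let $(v_{m,n})_n$ escape each member of a finite family $\calV_m$ of disks. There are $n_1<n_2<\dotsb$ and $\eta_m>0$ such that the vectors $w_m=v_{m,n_m}$ satisfy $\sum_m\|w_m\|<\infty$ and
\[
 \dist\Big(x+w_m+\sum_{i\neq m}c_iw_i,\ V\Big)\geq\eta_m
\]
for all $x\in C_m$, $V\in\calV_m$ and all finite (hence all convergent) sums with $|c_i|\leq1$.
\end{lemma}

\begin{proof}
First let $C$ be compact and finite-dimensional, and let $(v_n)$ escape $V$. We claim that $C+v_n$ misses $V$ for large $n$. Otherwise, along a subsequence, $x_n+v_n\in V$ with $x_n\in C$ and $x_n\to x$. Then $x\in V$, and $x,x_n$ lie in $\lin C\cap\lin V$, where the gauge of $V$ is continuous. So $x_n\in2V$ and $v_n\in3V$ for large $n$, a contradiction.

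At step $m$ apply this to $C=C_m+\sum_{i<m}[-1,1]w_i$. Choose $n_m$ so large that $C+w_m$ misses all $V\in\calV_m$ and $\|w_m\|\leq2^{-m}\min\{1,\eta_1,\dotsc,\eta_{m-1}\}$. Let $2\eta_m>0$ be a lower bound for the distances from $C+w_m$ to these disks. The later terms contribute at most $\eta_m$.
\end{proof}

\begin{proof*}{Theorem~\ref{th:frame}}
\emph{The disks.} Apply Lemma~\ref{l:hump} with $C_m=\{0\}$, using infinitely often each sequence $(v_{t,n})_n$ with the empty family, and each sequence from (F3) with the family $\{E_k\}$. Replace the sequences $(v_{t,n})_n$ by their selected subsequences; they still form a frame. Let $J$ be the set of finite sums $\sum c_{t,n}v_{t,n}$ with $|c_{t,n}|\leq1$, and let $M_k$ be the $\tau$-closure of $2^k(E_k+J)$. The vectors selected for $E_k$ lie outside the closure of $E_k+J$. Multiplied by $3\cdot2^k$, they escape $M_k$.

\smallskip
\emph{The map.} Fix $k$, $B$ and $o$, and a sequence $(y_n)$ escaping $M_k$. Let $Z=M_k\times B$, and let $e\colon Z\to\Theta(D)$, $e(z)=(a(z),q(z))$, be an fc-embedding. Let $d\colon Z\to[0,1]$ have zero set $M_k\times\{o\}$. Take $h$ from Lemma~\ref{l:ext}(2) for $M_k$. Let $C_m$ be a compact finite-dimensional set containing all points of $h(M_k\times[1/m,1])$ and their differences. Fix countably many pairs $(H,H')$ of disjoint closed subsets of the cube $[0,1]^T\times Q$ such that the interiors of the sets $H\times H'$ cover the complement of the diagonal.

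Apply Lemma~\ref{l:hump} again, devoting infinitely many steps $m$ to each of the following tasks:
\begin{itemize}
\item[(a)] for each $t\in T_D$, the sequence $(v_{t,n})_n$ with the family $\calV_t$;
\item[(b)] the sequence $(y_n)_n$ with $\{M_k\}$;
\item[(c)] for each pair $(H,H')$, the sequence $(2^{-m}y_n)_n$ with $\{2^{-m}M_k\}$.
\end{itemize}
If $m_1<m_2<\dotsb$ are the steps of one task of kind (a) or (b), and $m_0=0$, put
\[
 \gamma_{m_i}(r)=\big(1-\dist(1/r,[m_{i-1},m_i])\big)^+\quad(0<r\leq1),\qquad\gamma_{m_i}(0)=0 .
\]
These functions are continuous and their sum is at most $3$. We have $\gamma_m(r)=0$ if $m+1\leq1/r$. For $r>0$ we have $\gamma_m(r)=1$ at the first step $m\geq1/r$ of the task. According to the kind of step $m$, define
\[
 c_m(z)=\gamma_m\big(d(z)a_t(z)\big),\qquad c_m(z)=\gamma_m(d(z)),\qquad
 c_m(z)=\chi(e(z))\min\{1,(md(z)-1)^+\},
\]
where $\chi$ is a continuous map of the cube to $[0,1]$ which is $1$ on $H$ and $0$ on $H'$. For $z=(x,b)$ let
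\[
 \theta(z)=h(x,d(z))+\sum_mc_m(z)w_m ,
\]
the series being summed task by task.

Each task of kind (a) or (b) contributes a continuous function of $z$, because its vectors tend to $0$. The terms of kind (c) form a uniformly convergent series. If $z_l\to z$, then the $t\in T_D$ with some $a_t(z_l)>0$ form a tree with no branch in $D$. So (F1) shows that $\theta$ is well defined and continuous. Clearly $\theta(x,o)=x$. If $j\geq k$ and $M_j$ contains all $y_n$, then $\theta(Z)\subseteq6M_j\subseteq M_{j+3}$.

Let $Z_r=\{z\mid d(z)\geq r\}$ for $r>0$. The estimate in Lemma~\ref{l:hump} gives, for the three kinds of tasks:
\begin{itemize}
\item[(A)] for $\varepsilon>0$ and $V\in\calV_t$, the set $\theta(\{z\in Z_r\mid a_t(z)\geq\varepsilon\})$ has positive distance from $V$;
\item[(B)] $\theta(Z_r)$ misses $M_k$;
\item[(C)] $\theta$ is injective on $Z_r$, and $e\theta^{-1}$ is uniformly continuous from $(\theta(Z_r),\|\cdot\|)$ to the cube.
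\end{itemize}
For (A), note that only finitely many steps are needed to supply a coefficient $1$. For (C), let $z,z'\in Z_r$ with $e(z)\in H$ and $e(z')\in H'$, and fix a step $m\geq2/r$ devoted to $(H,H')$. In $\theta(z)-\theta(z')$ the vector $w_m$ has coefficient $1$, so $\|\theta(z)-\theta(z')\|\geq\eta_m$. Finitely many sets $H\times H'$ cover the pairs of points at distance at least a given $\varepsilon$, which proves (C).

\smallskip
\emph{$\theta$ is an embedding.} It is injective by (B) and (C). So it suffices to show that $(z_l)$ has a convergent subsequence whenever $(\theta(z_l))$ converges. This is clear if $d(z_l)=0$ infinitely often, so assume $d(z_l)>0$ for all $l$. For $u\in D$, (F2) gives $n$ and $V\in\calV_{u|n}$ containing all $\theta(z_l)$. By (A), $a_{u|n}(z_l)=0$ for all $l$. Thus $(e(z_l))$ satisfies \eqref{eq:conv} and has a convergent subsequence, whose limit lies in the closed set $e(Z)$.

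\smallskip
\emph{The range is a zero set.} Let $Y$ be the $\|\cdot\|$-closure of $\theta(Z_r)$, a zero set of $E$. By (C), $e\theta^{-1}$ extends to a $\|\cdot\|$-continuous map $g$ from $Y$ to the cube. By (A), if the coordinate $t\in T_D$ of $g(y)$ is positive, then $y$ lies in no member of $\calV_t$. So by (F2), $g$ maps $Y$ continuously into $\Theta(D)$. Hence
\[
 \theta(Z_r)=\{y\in Y\mid g(y)\in e(Z_r)\text{ and }\theta e^{-1}g(y)=y\}
\]
is a zero set. If $d(z)<r$, then $\dist(\theta(z),M_k)\leq\varepsilon(r):=\sum_{m+1>1/r}\|w_m\|$. As $\varepsilon(r)\to0$ for $r\to0$, and $M_k\subseteq\theta(Z)$, we conclude that
\[
 \theta(Z)=\bigcap_{j\geq1}\Big(\theta(Z_{1/j})\cup\{y\mid\dist(y,M_k)\leq\varepsilon(1/j)\}\Big)
\]
is a zero set.
\end{proof*}

\section{Spaces of continuous real functions}\label{sec:fun}

Here we show that every non-metrizable space $\IR^X$ has a degree.

Let $X'$ be the range of the evaluation map $X\to\IR^{\IR^X}$. It is quasi-normal. Composition with $X\to X'$ is a linear homeomorphism $\IR^{X'}\to\IR^X$, with inverse $f\mapsto(\varphi\mapsto\varphi(f))$. So we may assume that $X$ is quasi-normal.

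Define $\nu\colon X\to\calC$, in general discontinuous, by $\nu(x)(i)=1$ iff $x\in N_i$. Let $K$ be the closure of $\nu(X)$. Let $D_X$ be the set of all $u$ such that $\nu(x_l)\to u$ for some convergent sequence $(x_l)$. By $(*)$, for $u\in D_X$ \emph{all} sequences $(y_l)$ with $\nu(y_l)\to u$ converge to one point, which we call $\delta(u)$. We have $\nu(X)\subseteq D_X\subseteq K$ and $\delta\nu=\mathit{id}$. Every $\tau$-closed neighbourhood of $\delta(u)$ includes some $\nu^{-1}[u|n]$, hence also $\delta(D_X\cap[u|n])$. So $\delta$ is continuous. For $X\subseteq\calC$ we can take the traces of the sets $[t]$ as the $N_i$, and then $D_X\cong X$.

\begin{theorem}\label{th:fun}
If $D_X$ is locally compact, then $\IR^X$ is a separable Fr\'echet space. Otherwise $\IR^X$ has degree $\omega D_X$.
\end{theorem}

Every sequence $x_l\to x$ has a subsequence along which $\nu(x_l)$ tends to some $u$ with $\delta(u)=x$. It follows that $f\mapsto f\delta$ is a linear homeomorphism of $\IR^X$ onto the zero set
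\begin{equation}\label{eq:names}
 \{g\in\IR^{D_X}\mid g(u)=g(\nu\delta u)\text{ for all }u\in D_X\},
\end{equation}
with inverse $g\mapsto g\nu$. This proves the first assertion.

From now on let $D_X$ not be locally compact. Then the set $D$ of points of $D_X$ which are limits of points of $K\setminus D_X$ is non-empty. It is closed in $D_X$, and $D_X\setminus D$ is open in $K$, hence $\sigma$-compact. Therefore $\omega D\equiv\omega D_X$.

\begin{lemma}\label{l:control}
$\IR^X$ is $\omega D$-controlled.
\end{lemma}

\begin{proof}
By \eqref{eq:names} it suffices to treat $\IR^{D_X}$. Let $S\subseteq D_X$ be countable and dense. For $g\in\IR^S$ put
\[
 a^k_t(g)=\sum_{s,s'\in S\cap[t]}2^{-\#(s,s')}\min\{1,(|g(s)-g(s')|-2^{-k})^+\}.
\]
Thus $a^k_t(g)=0$ iff $g$ oscillates by at most $2^{-k}$ on $S\cap[t]$. So $g$ extends continuously to $D_X$ iff all $a^k(g)$ lie in $\Theta(D_X)$, and \eqref{eq:conv} for all $k$ expresses equicontinuity. A sequence in $\IR^{D_X}$ converges iff it is equicontinuous and converges pointwise on $S$. Hence $g\mapsto((a^k(g))_k,g|_S)$ is an fc-embedding into $\Theta(D_X)^\omega\times\IR^S$. Apply Proposition~\ref{p:test}.
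\end{proof}

Let $Y=(T_D\times\omega)\cup D$. Make the pairs $(t,n)$ isolated, and let the basic neighbourhoods of $u\in D$ be the sets $\{(t,n)\mid t\sqsupseteq u|j\}\cup(D\cap[u|j])$. Then $Y$ is separable and metrizable. Let $L$ be the space of continuous real functions on $Y$ which vanish on $D$. It is complete in the compact-open topology.

\begin{lemma}\label{l:L}
$L$ has an $\omega D$-frame.
\end{lemma}

\begin{proof}
Let $\mathbf 1_{t,n}$ be the indicator of the point $(t,n)$. To the string $0^k1t$ assign the sequence $(2^{-k}\mathbf 1_{t,n})_n$ and the single disk $\{a\mid\sup_n|a(t,n)|\leq2^{-k-2}\}$. To $0^k$ assign the zero sequence and no disk. Condition (F2) is equicontinuity at $u\in D$. Let $\Sigma$ be as in (F1). For fixed $k$, the terms belonging to strings $0^k1t\in\Sigma$ have disjoint supports and modulus at most $2^{-k}$. Only finitely many of the corresponding rows $\{t\}\times\omega$ meet a given compact subset of $Y$. This gives (F1). For (F3) fix $u\in D$ and let $E_k=\{a\mid|a(u|j,n)|\leq1\text{ for all }j\geq k\text{ and all }n\}$. This disk is escaped by $(4\cdot\mathbf 1_{u|k,n})_n$.
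\end{proof}

\begin{lemma}\label{l:factor}
There is a continuous linear map $\Psi\colon\IR^X\to L$ with a continuous right inverse $\Phi$.
\end{lemma}

\begin{proof}
For each $t\in T_D$ choose $u_t\in[t]\cap K\setminus D_X$ and points $z_{t,j}\in\nu^{-1}[t]$ with $\nu(z_{t,j})\to u_t$. The sequence $(z_{t,j})_j$ has no convergent subsequence. We may assume that it is injective and that $\iota z_{t,j}$ tends to some $y_t\in Q$.

Enumerate $T_D\times\omega$ as $(t_m,n_m)$, $m\geq1$, and write $a_m=a(t_m,n_m)$. By induction we choose distinct, previously unused terms $x_m,x'_m$ of $(z_{t_m,j})_j$, and continuous $\varphi_m,\varphi'_m\colon X\to[0,1]$ with disjoint supports, such that:
\begin{enumerate}
\item $\varphi_m(x_m)=1$, and $\varphi_m$ vanishes at all $x_i,x'_i$ with $i<m$ and on all $N_i$ with $i\leq m$ and $x_m\notin N_i$; likewise for $\varphi'_m$ and $x'_m$;
\item $\varphi_m$ and $\varphi'_m$ are eventually constant along every sequence $(z_{t,j})_j$;
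\item each $\varphi_i$ and $\varphi'_i$ with $i<m$ takes the same value at $x_m$ and $x'_m$.
\end{enumerate}
Condition (3) can be met because of (2). For (1) and (2), let $\varphi_m(x)=\psi(\dist(\iota x,\iota x_m))$, where $\psi$ decreases from $1$ to $0$ on a sufficiently short interval $[0,r]$ and is locally constant at each of the numbers $\dist(y_t,\iota x_m)$. Such a $\psi$ is obtained from the Cantor function of a Cantor set in $(0,r)$ which avoids these countably many numbers. Construct $\varphi'_m$ in the same way, and put $\chi_m=\varphi_m+\varphi'_m$.

We claim:
\begin{itemize}
\item[$(\dagger)$] if $(w_l)$ converges in $X$, $m_l\to\infty$ and $\chi_{m_l}(w_l)>0$, then a subsequence of $(t_{m_l},n_{m_l})$ converges in $Y$ to a point of $D$.
\end{itemize}
We may assume $\varphi_{m_l}(w_l)>0$ for all $l$. By (1) and $(*)$, $(x_{m_l})$ converges. So no string occurs infinitely often among the $t_{m_l}$, and along a subsequence $\nu(x_{m_l})\to u\in D_X$. Along it the strings $t_{m_l}$ eventually extend each prefix of $u$. Thus $u_{t_{m_l}}\to u$ and $u\in D$, as claimed.

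Define $\Psi(f)_m=f(x_m)-f(x'_m)$. When $(t_m,n_m)$ tends to $u\in D$, both $x_m$ and $x'_m$ tend to $\delta(u)$. So $\Psi$ maps $\IR^X$ continuously into $L$.

The series $\sum_ma_m\varphi_m$ need not converge, so we define $\Phi$ scale by scale. For real $r$ let $[r]_k$ be the point of $[-2^{-k},2^{-k}]$ nearest to $r$. Put $r^{(0)}=r-[r]_0$ and $r^{(k)}=[r]_{k-1}-[r]_k$ for $k\geq1$. Then $r=\sum_kr^{(k)}$, we have $r^{(k)}=0$ if $|r|\leq2^{-k}$, and $|r^{(k)}|\leq2^{-k}$ for $k\geq1$. For $a\in L$ let $g^k_0=0$ and
\[
 g^k_m=(1-\mu^k_m\chi_m)\,g^k_{m-1}+a_m^{(k)}\varphi_m,\qquad
 \mu^0_m=0,\qquad\mu^k_m=2^k|a_m^{(k)}|\quad(k\geq1).
\]
By induction, $|g^k_m|\leq2^{-k}$ for $k\geq1$. By (3), $g^k_m(x_m)-g^k_m(x'_m)=a_m^{(k)}$, and by (1) later steps do not change these two values.

Let $a^l\to a^\infty$ in $L$ and $w_l\to w_\infty$ in $X$, and fix $k$. Only finitely many $m$ satisfy both $|a^l_m|>2^{-k}$ and $\chi_m(w_l)>0$ for some $l\leq\infty$. Indeed, otherwise pass to a subsequence on which $l$ is constant or tends to $\infty$; then $(\dagger)$ contradicts convergence in $L$. So the recursion for $g^k_m$ stabilizes at one common step at all the points $(a^l,w_l)$. Hence $g^k=\lim_mg^k_m$ is continuous on $L\times X$, and so is the uniformly convergent sum $\sum_kg^k$. This sum defines $\Phi$, and $\Psi\Phi(a)=a$.
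\end{proof}

\begin{proof*}{Theorem~\ref{th:fun}}
By Lemmas~\ref{l:control} and~\ref{l:factor}, $L$ is $\omega D$-controlled. By Lemma~\ref{l:L} and Theorem~\ref{th:frame}, it has an $\omega D$-tower $(M_k)$. The map $f\mapsto(\Psi f,f-\Phi\Psi f)$ is a homeomorphism of $\IR^X$ onto $L\times\ker\Psi$, in which $(M_k\times\ker\Psi)_k$ is an $\omega D$-tower.
\end{proof*}

\section{Montel spaces}\label{sec:montel}

We call a locally convex qcb$_0$-space \emph{Montel} if its bounded sets are relatively $\tau$-compact; barrelledness is not required. Such a space is sequentially complete, and a bounded sequence $(x_l)$ converges as soon as $(\iota x_l)$ converges in $Q$.

\begin{definition}
A locally convex qcb$_0$-space $E$ is \emph{regularizable} if there are a linear subspace $G$, carrying a finer metrizable locally convex topology, and arbitrary maps $\sigma_k\colon E\to G$ such that $\sigma_{k_l}(x_l)\to x$ in $E$ whenever $x_l\to x$ and $k_l\to\infty$. It is an \emph{$M_\omega$-space} if there are countably many closed metrizable subspaces such that every convergent sequence lies in one of them.
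\end{definition}

Separable Fr\'echet spaces, their strict inductive limits and duals of Fr\'echet--Montel spaces are $M_\omega$-spaces. They are covered by the results quoted in the introduction. We treat the spaces beyond this class.

\begin{theorem}\label{th:montel}
Every regularizable Montel qcb$_0$-space $E$ which is not an $M_\omega$-space has a non-compact degree.
\end{theorem}

Apply Lemma~\ref{l:approx} with $X=A=E$ and replace each vertex $s_p$ of level $k$ by $\sigma_k(s_p)$. The conclusion of the lemma is preserved. It implies that the vertices active at the terms of a convergent sequence form a bounded set. Let $S$ be the span of the vertices. Since $G$ is metrizable, $S$ is spanned by a bounded set $B$.

Let $V_0,V_1,\dotsc$ be the disks generated by some $B/j$, $j\geq1$, together with finitely many members of the pseudobase. Their gauges $|\cdot|_i$ are finite on $S$. In this section $U$ ranges over the disks which are neighbourhoods of $0$, and $I(U)=\{i\mid V_i\subseteq U\}$. The $V_i$ with $i\in I(U)$ are directed upwards, and
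\begin{equation}\label{eq:absorb}
 \text{every bounded set is absorbed by some $V_i$ with $i\in I(U)$.}
\end{equation}
Otherwise take an increasing cofinal sequence $(V_{i_k})$ and a bounded sequence $w_k\notin kV_{i_k}$. The null sequence $(w_k/k)$ then contradicts the definition of a pseudobase.

For $t\in T$ and $c\geq1$, say that $v\in S$ has \emph{type} $(t,c)$ if, for all $i<|t|$,
\[
 |v|_i\leq1/c\ \text{ when }t(i)=1,\qquad|v|_i\geq c\ \text{ when }t(i)=0 .
\]
Let $T^*$ be the tree of those $t$ for which, for every $c$, there is a null sequence of vectors of type $(t,c)$. The degree of $E$ will be
\[
 D=\{u\mid u\text{ is a branch of $T^*$ which vanishes on $I(U)$ for some $U$}\}.
\]
We use the following observation twice.
\begin{itemize}
\item[$(\ddagger)$] For $v\in S$, $n\in\omega$ and $c\geq2$ there are $j\leq n$ and $t$ of length $n$ such that $c^{-2j-2}v$ has type $(t,c)$. Here $t(i)=1$ if $|v|_i\leq1$, and $t(i)=0$ if $|v|_i\geq c^{2n+3}$.
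\end{itemize}
Indeed, one of the $n+1$ intervals $(c^{2j+1},c^{2j+3})$ contains none of the numbers $|v|_i$, $i<n$.

Let $\kappa_t(s)$ be the supremum of the $c$ such that $\varepsilon s$ has type $(t,c)$ for some $0<\varepsilon\leq1$, or $0$ if there is none. It decreases as $t$ is extended.

\begin{lemma}\label{l:bounded}
A set $W\subseteq S$ is bounded iff
\begin{enumerate}
\item $\kappa_t$ is bounded on $W$ for every $t\notin T^*$, and
\item for every $u\in D$ there is $n$ with $\kappa_{u|n}\leq n$ on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be bounded. If $s_l\in W$, $\varepsilon_l\leq1$ and $\varepsilon_ls_l$ has type $(t,c_l)$ with $c_l\to\infty$, then $\varepsilon_ls_l/\sqrt{c_l}$ tends to $0$ and has type $(t,\sqrt{c_l})$. So $t\in T^*$, which gives (1). For $u\in D$, \eqref{eq:absorb} gives $i$ with $u(i)=0$ such that $|\cdot|_i$ is bounded on $W$. As $\kappa_{u|n}(s)\leq|s|_i$ for $n>i$, (2) follows.

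Now suppose that $U$ does not absorb $W$. For each $n\geq2$ apply $(\ddagger)$ with $c=n$ to a point of $W\setminus n^{2n+3}U$. A cluster point $u$ of the resulting strings vanishes on $I(U)$, and every $\kappa_{u|n}$ is unbounded on $W$. If (1) holds, then $u\in D$ and (2) fails.
\end{proof}

\begin{lemma}\label{l:noncompact}
If $D$ is compact, then $E$ is an $M_\omega$-space.
\end{lemma}

\begin{proof}
Consider the countably many sets $N=m\bigcap_{i\in I}V_i$, where $m\geq1$, $I$ is finite and no $u\in D$ is $1$ throughout $I$. By \eqref{eq:absorb} and compactness, every bounded set lies in such an $N$. So every convergent sequence lies in one of the closed sets
\[
 X_N=\{x\mid\text{all vertices active at $x$ lie in $N$}\}.
\]
We show that $X_N$ is metrizable. Let $\calV$ be the family of those disks $cV_i$, $c\in\omega$, which eventually contain every null sequence from $S\cap2N$.

Every $U$ absorbs a member of $\calV$. Otherwise, by directedness, for all large $n$ and all $c\geq2$ there is a null sequence of vectors $v\in S$ with $|v|_i\leq1$ for $i\in I$ and $|v|_i\geq c^{2n+3}$ for $i\in I(U)$, $i<n$. Apply $(\ddagger)$ and pass to a subsequence on which $j$ and $t$ are constant. For fixed $n$, one $t$ occurs for arbitrarily large $c$, so it lies in $T^*$. K\"onig's lemma now yields $u\in D$ which is $1$ throughout $I$, a contradiction.

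Let $W_0\supseteq W_1\supseteq\dotsb$ be given by intersecting the first $j$ members of $\calV$ with $\{z\mid\|z\|\leq2^{-j}\}$, where $\|\cdot\|$ is as in Section~\ref{sec:unique}. A sequence which is eventually in each $W_j$ is bounded, hence null. Conversely, let $x_l\to x$ in $X_N$, and suppose $x_l-x\notin V\in\calV$ for infinitely many $l$. For these $l$ choose vertices $s_l,s'_l$ active at $x_l$ and $x$, of level at least $l$ and so high that $s_l-s'_l\notin V$. This is a null sequence in $S\cap2N$, which is impossible.

So $x_l\to x$ in $X_N$ iff $x_l-x$ is eventually in each $W_j$. It follows that if $y_m\to y$ and $y_{m,l}\to y_m$ in $X_N$, then some diagonal sequence $y_{m,l(m)}$ tends to $y$. Hence the closed sets $X_N\cap(x+W_j)$ form a neighbourhood base at $x$. Thus $X_N$ is regular and first countable. The interiors of finite unions of members of a countable pseudobase form a base, and $X_N$ is metrizable.
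\end{proof}

\begin{proof*}{Theorem~\ref{th:montel}}
By Lemma~\ref{l:noncompact}, $D$ is not compact. We verify the hypotheses of Theorem~\ref{th:frame}.

\emph{Control.} For $y\in Q$ put
\begin{align*}
 a_t(y)&=\sum\{2^{-\#p}\lambda_p(y)\mid\kappa_t(s_p)>|t|\}&&(t\in T^*),\\
 b^t_{0^n}(y)&=\sum\{2^{-\#p}\lambda_p(y)\mid\kappa_t(s_p)>n\}&&(t\notin T^*),
\end{align*}
and $h_k(y)=\sum_{p\in P_k}\lambda_p(y)s_p$. By Lemma~\ref{l:bounded}, the vertices active at points $y_l$, $l\in\omega$, form a bounded set iff $(a(y_l))_l$ satisfies \eqref{eq:conv} for $D$ and each $(b^t(y_l))_l$ does so for $\{0^\omega\}$. Let $c(Q)$ be the Polish space of convergent sequences in $Q$, with the uniform metric. With $y=\iota x$, the map
\[
 x\mapsto\big(a(y),\ (b^t(y))_t,\ (\iota h_k(y))_k\big)\in\Theta(D)\times\Theta(\{0^\omega\})^{T\setminus T^*}\times c(Q)
\]
is continuous by Lemma~\ref{l:approx}. The limit of the third component is $y$. If the images of points $x_l$ converge, then their active vertices are bounded. So $(x_l)$ is bounded, and it converges because $(\iota x_l)$ does. Hence the map is an embedding.

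Its range lies in the zero set of triples which are given by the above formulas from the limit $y$ of their third component. For such a triple, $(h_k(y))_k$ is bounded, so it converges to some $x$ with $\iota x=y$. Thus the range equals this zero set. As $\Omega\preceq D$, Proposition~\ref{p:test} shows that $E$ is $D$-controlled.

\emph{Frame.} For $t\in T_D\subseteq T^*$ choose a null sequence of type $(t,2^{\#t+2}(|t|+1))$. It escapes the members of
\[
 \calV_t=\{(|t|+1)V_i\mid i<|t|,\ t(i)=0\},
\]
because the gauges are finite on $S$. Condition (F2) follows from \eqref{eq:absorb}. Let $\Sigma$ be as in (F1) and fix $U$. The strings in $\Sigma$ which vanish on $I(U)$ form a tree without branches, so there are finitely many. For every other $t\in\Sigma$ we have $w_t\in2^{-\#t}U$. This gives (F1). For (F3), take $u\in D$ vanishing on $I(U)$ and an increasing cofinal sequence $(V_{i_k})$ with $i_k\in I(U)$, and put $E_k=(k+1)V_{i_k}$. A null sequence of type $(u|(i_k+1),4(k+1))$ escapes $E_k$.
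\end{proof*}

\begin{example}\label{ex:all}
Every non-compact $D$ occurs in Theorem~\ref{th:montel}. Let $E$ consist of those $x\in\IR^{T\times\omega}$ which, for each $u\in D$, are bounded on $\{(t,n)\mid t\sqsupseteq u|j\}$ for some $j$. Use the seminorms $\sup_jc_j|x(t_j,n_j)|$, where $0\leq c_j\to0$ and $t_j\sqsupseteq u|j$ for a fixed $u\in D$. A set is bounded iff it is coordinatewise bounded and satisfies the defining condition uniformly, and bounded sets carry the product topology. So $E$ is Montel. Finitely many bounds on cones and on coordinates define the members of a countable pseudobase, and truncation at $\pm k$ is a regularization with $G=\ell_\infty$.

The vectors $4(|t|+1)\mathbf 1_{t,n}$ and the disks $\{x\mid\sup_n|x(t,n)|\leq|t|+1\}$ form a $D$-frame, where $E_k$ is defined by the bound $k+1$ above $u|k$ for a fixed $u\in D$. The functions
\[
 a_t(x)=\sum_{t'\sqsupseteq t,\ n\in\omega}2^{-\#(t',n)}\min\{1,(|x(t',n)|-|t|)^+\}
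\]
give an fc-embedding $x\mapsto(a(x),x)$ into $\Theta(D)\times\IR^{T\times\omega}$. So $E$ has degree $D$. It is not an $M_\omega$-space, since it contains the countable power of the non-metrizable space $\Theta(\{0^\omega\})$.
\end{example}

\section{The classification and its relationship to the hyperprojective hierarchy}\label{sec:class}

Let $\mathsf A$ be the class of all spaces $\IR^X$, where $X$ is a qcb$_0$-space, and of all regularizable Montel qcb$_0$-spaces which are not $M_\omega$-spaces. Our main result is now immediate.

\begin{theorem}\label{th:main}
Every space in $\mathsf A$ is homeomorphic to some $\IR^n$, $n\leq\omega$, or has a non-compact degree. Two spaces of the latter kind are homeomorphic iff their degrees are equivalent. If $E,F\in\mathsf A$ and $E$ embeds into $F$, then $E$ is a retract of $F$. If in addition $F$ embeds into $E$, then $E\cong F$.
\end{theorem}

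\begin{proof}
Combine Theorems~\ref{th:unique}, \ref{th:fun} and~\ref{th:montel} with the Anderson--Kadec theorem. The spaces $\IR^n$, $n\leq\omega$, are ordered by dimension. Each is a retract of every space of non-compact degree by Proposition~\ref{p:test}(4), and no space with a degree is metrizable.
\end{proof}

Each class $\bfGamma_\alpha(\calC)$, $\alpha\geq1$, is closed downwards under $\preceq$ and closed under $\bigoplus$. It has a $\preceq$-greatest element $U_\alpha$. Namely, $U_1=\Omega$; $U_{\beta+1}$ is a complete $\bfSig^1_\beta$-set for $\beta\geq1$; and $U_\lambda=\bigoplus_kU_{\alpha_k}$ for non-zero $\alpha_k$ increasing to $\lambda$. By Theorem~\ref{th:fun}, $\IR^\IQ$ has degree $U_1$.

\begin{theorem}\label{th:level}
Let $2\leq\alpha<\omega_1$. Then $\Rk{\alpha}$ has degree $U_\alpha$. A space $E$ of degree $D$ belongs to $\QCBZ(\coGamma_\alpha)$ iff $D\in\bfGamma_\alpha$, iff $E$ is a retract of $\Rk{\alpha}$.
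\end{theorem}

\begin{proof}
The class $\QCBZ(\coGamma_\alpha)$ is closed under closed subspaces, by corestriction of representations. Suppose it contains $E$. By Proposition~\ref{p:test}(5), $Y=\calC\setminus D$ then has an admissible representation $\gamma$ with $\dom(\gamma)\in\coGamma_\alpha$. By admissibility, $\gamma$ has a continuous right inverse $g$. Extend $\gamma$ and $g$ to continuous maps $\bar\gamma,\bar g$ with $\bfPi^0_2$-domains \cite[3.8]{ke95}. Then
\[
 Y=\{u\in\dom(\bar g)\mid\bar g(u)\in\dom(\gamma)\text{ and }\bar\gamma\bar g(u)=u\}\in\coGamma_\alpha ,
\]
so $D\in\bfGamma_\alpha$. The other implications follow from Theorem~\ref{th:unique} and (H2), once the degree of $\Rk{\alpha}$ is known.

Every $\Rk{\alpha}$ has the form $\IR^X$. In view of (H2) and the above, it remains to show by induction that $\Rk{\alpha}$ is not metrizable and that its degree lies above $U_\alpha$.

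Let $\alpha=\beta+1$. Then $U_\alpha$ is a continuous image of some $P\in\coGamma_\beta(\calC)$. Replacing $P$ by a copy of $P\times\omega^\omega$, we may assume that $P$ is not locally compact. The space $P$ fc-embeds into $\Rk{\beta}$. For $\beta=1$ this holds because $P$ is Polish and $\Rk{1}\cong\IR^\omega$. For $\beta\geq2$ it follows from Proposition~\ref{p:test}(5) and the induction hypothesis. By Lemma~\ref{l:ext}, the evaluation map $P\to\IR^{\IR^P}$ extends to $\Rk{\beta}$. Transposing, we obtain a section of the restriction map $\Rk{\alpha}\to\IR^P$. Since $\IR^P$ has degree $\omega P\succeq U_\alpha$, the claim follows.

If $\alpha$ is a limit, then $\Rk{\alpha}$ contains all $\Rk{\beta}$ with $\beta<\alpha$. So its degree $D$ lies above all these $U_\beta$. By Theorem~\ref{th:fun}, $D\equiv\omega D\succeq U_\alpha$.
\end{proof}

Schr\"oder and Selivanov showed that the spaces $\Nk{\alpha}$ are closed under countable products and exponentials \cite[Lemma~5.3]{scs}. Their calculation starts from $\omega\times\omega\cong\omega$, which has no real analogue. The conclusion nevertheless holds over the reals.

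\begin{corollary}\label{c:types}
Up to homeomorphism, the spaces $\IR^n$ ($n<\omega$) and $\Rk{\alpha}$ ($\alpha<\omega_1$) are closed under countable products and exponentials. For all countable ordinals,
\[
 \prod_{i\in\omega}\Rk{\alpha_i}\cong\Rk{\sup\{1,\alpha_i\mid i\in\omega\}},\quad
 \Rk{\alpha}^{\Rk{\beta}}\cong\Rk{\max\{\alpha,\beta+1\}},\quad
 \IR^{\Nk{\alpha}}\cong\Rk{\alpha+1}.
\]
\end{corollary}

\begin{proof}
All these spaces have the form $\IR^X$. Let $\gamma$ be the type on the right-hand side. For $\gamma=1$ both sides are infinite-dimensional separable Fr\'echet spaces, so let $\gamma\geq2$.

The product is controlled by $\omega U_\gamma\equiv U_\gamma$. Its degree $D\equiv\omega D$ lies above $U_{\alpha_i}$ whenever $\alpha_i\geq2$, hence above $U_\gamma$. The same argument covers finite products.

The space $\Rk{\alpha}^{\Rk{\beta}}$ contains $\Rk{\gamma}$. If $\gamma$ is a successor, it lies in $\QCBZ(\coGamma_\gamma)$ by (H1) and (H2), and Theorems~\ref{th:level} and~\ref{th:main} apply. If $\gamma$ is a limit, it is $\prod_{\xi<\gamma}\Rk{\xi}^{\Rk{\beta}}$, and we use induction and the product formula. In these arguments any $\IR^n$, $n\geq1$, may take the place of $\Rk{0}$.

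Finally, $\IR^{\Nk{\alpha}}\in\QCBZ(\bfPi^1_\alpha)$ by (H1) and (H2). By (H3), $U_{\alpha+1}$ is a continuous image of $X=\Nk{\alpha}$. Since $\calC$ embeds into $\IR$, it is also a continuous image of $X'$, hence of $D_{X'}$. So the degree is $U_{\alpha+1}$.
\end{proof}

The lowest non-compact degree contains classical spaces of Analysis.

\begin{corollary}\label{c:analysis}
Let $E\in\mathsf A$ be non-metrizable and embeddable into a countable product of duals of Fr\'echet--Montel spaces. Then $E\cong\IR^\IQ$. In particular, this holds for the space $\mathcal D'(\IR^d)$ of distributions and the space $\mathcal A(\IR)$ of real analytic functions.
\end{corollary}

\begin{proof}
Each factor has compact sets $K_0\subseteq K_1\subseteq\dotsb$ such that every convergent sequence lies in one of them. It embeds into $\Theta(\{0^\omega\})$ by $q=\iota x$ and $a_{0^n}=\min\{1,\dist(\iota x,\iota K_n)\}$. So the degree of $E$ is below $\Omega$. Being non-compact, it is equivalent to $\Omega$.

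The spaces $\mathcal D'(\IR^d)$ and $\mathcal A(\IR)$ are countable projective limits of such duals, so they are Montel qcb$_0$-spaces. Convolution with mollifiers regularizes $\mathcal D'(\IR^d)$, with $G=C^\infty(\IR^d)$. For $\mathcal A(\IR)$ let $G$ consist of the entire functions which are real on $\IR$, and put
\[
 \sigma_k(f)(z)=\sqrt{n/\pi}\int_{-k}^ke^{-n(z-x)^2}f(x)\,dx,\qquad n=k+\max_{[-k,k]}|f| .
\]
Let $f_l\to f$ and $k_l\to\infty$, and fix $j$. The $f_l$ converge uniformly on a complex neighbourhood of $[-j-2,j+2]$. For $z$ in a thin neighbourhood of $[-j,j]$, the part of $\sigma_{k_l}(f_l)(z)$ with $|x|\geq j+2$ is at most $2n^{5/2}e^{-n}$. In the remaining part move the contour to the horizontal line through $z$. The vertical pieces contribute $O(\sqrt ne^{-n})$. The horizontal piece is a truncated Gaussian average of $f_l$ around $z$, and it tends to $f(z)$ uniformly.

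To see that neither space is an $M_\omega$-space, it suffices to find non-metrizable subspaces $Y_k$ such that every choice of $y_k\in Y_k$ tends to $0$. Given metrizable subspaces $X_k$, we can then choose $y_k\notin X_k$. In $\mathcal D'(\IR^d)$ take the distributions supported at $(k,0,\dotsc,0)$. In $\mathcal A(\IR)$ take the functions which extend holomorphically to $|z|<k$ with modulus at most $1/k$. Let $g_m$ be a derivative of order $m$ of the Dirac measure at that point, respectively the function $((x-k-1)^2+m^{-2})^{-1}$. Then $Y_k$ contains all small multiples of each $g_m$, but no sequence $(\varepsilon_mg_m)$ with $\varepsilon_m\neq0$ converges. So $Y_k$ is not metrizable.
\end{proof}

Finally we list the hyperprojective members of $\mathsf A$. For limit $\lambda$, let $\mathbb M\langle\lambda\rangle$ be the space of Example~\ref{ex:all} for the set $U_\lambda^-=U_\lambda\cup\{0^\omega\}$.

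\begin{theorem}\label{th:list}
Assume that all games on $\omega$ with hyperprojective payoff are determined.
\begin{enumerate}
\item Every hyperprojective space $\IR^X$, in particular $\IR^X$ for every hyperprojective $X$, is homeomorphic to exactly one of $\IR^n$ ($n<\omega$), $\IR^\IQ$ and $\Rk{\alpha}$ ($1\leq\alpha<\omega_1$).
\item Every hyperprojective space in $\mathsf A$ is homeomorphic to exactly one space from this list enlarged by the spaces $\mathbb M\langle\lambda\rangle$, $\lambda<\omega_1$ a limit ordinal.
\end{enumerate}
For spaces in $\QCBZ(\bfPi^1_1)$, in particular for $\IR^X$ with $X\in\QCBZ(\bfSig^1_1)$, no determinacy is needed, and only $\IR^n$, $\Rk{1}$, $\IR^\IQ$ and $\Rk{2}$ occur.
\end{theorem}

\begin{proof}
By Theorems~\ref{th:main} and~\ref{th:level}, we have to classify the non-compact hyperprojective sets $D$ up to $\equiv$. Let $\alpha\geq1$ be least with $D\in\bfGamma_\alpha$. If $\alpha=1$, then $D\equiv\Omega$. If $\alpha=2$, then $D$ contains a closed copy of $\omega^\omega$ by Hurewicz's theorem \cite[21.18]{ke95}, so $D\equiv U_2$. This proves the last assertion.

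Determinacy gives Wadge's lemma for hyperprojective sets (cf.\ \cite[21.14]{ke95}): if such a set is not in $\bfGamma_\beta$, then every $\coGamma_\beta$-set is its preimage under a continuous map $\calC\to\calC$. So if $\alpha=\beta+1$, all $\coGamma_\beta$-sets, and hence all $\bfSig^1_\beta$-sets, are below $D$. Thus $D\equiv U_\alpha$.

Let $\alpha=\lambda$ be a limit. The set
\[
 B=\{v\mid D\cap[v|n]\notin\bfSig^1_{<\lambda}\text{ for all }n\}
\]
is compact and non-empty. By Wadge's lemma, for $v\in B$ and $n\in\omega$ every $\bfSig^1_{<\lambda}$-set has the form $R^{-1}[D]$ with a closed $R\subseteq\calC\times[v|n]$.

Suppose first that some $v\in B$ is not in $D$. Write $U_\lambda=\bigcup_nR_n^{-1}[D]$ with closed $R_n\subseteq\calC\times[v|n]$. The closed relation $\bigcup_nR_n\cup(\calC\times\{v\})$ shows that $U_\lambda\preceq D$, so $D\equiv U_\lambda$.

Suppose next that $B\subseteq D$. Let $D'$ be another set of this kind for the same $\lambda$, and let $v'$ be a point of its set $B'$. Partition $\calC\setminus B$ into clopen sets $O_n$. By compactness, $D\cap O_n\in\bfSig^1_{<\lambda}$. So $D\cap O_n=R_n^{-1}[D']$ with a closed $R_n\subseteq O_n\times[v'|n]$. The closed relation $\bigcup_nR_n\cup(B\times\{v'\})$ shows that $D\preceq D'$. Hence all sets of this kind are equivalent, and $U_\lambda^-$ is one of them.

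For closed $R$ we have $R^{-1}[U_\lambda^-]=\bigcap_nR^{-1}[U_\lambda\cup[0^n]]\in\coGamma_\lambda$. As $\bfGamma_\lambda$ is not self-dual, $U_\lambda^-\not\equiv U_\lambda$. So the listed spaces are pairwise non-homeomorphic. Since $\omega U_\lambda^-\equiv U_\lambda$, Theorem~\ref{th:fun} shows that no space $\IR^X$ has degree $U_\lambda^-$.
\end{proof}

\section{Final remarks}\label{sec:final}

Some restriction on complexity is necessary in Theorem~\ref{th:list}. A subset of $\calC$ has only $2^{\aleph_0}$ predecessors under $\preceq$. So there are $2^{2^{\aleph_0}}$ pairwise non-homeomorphic spaces $\IR^X$ with $X\subseteq\calC$.

Some hypothesis beyond ZFC is necessary too. If $V=L$, there is a $\bfPi^1_1$-set $X\subseteq\calC$ which has the Menger covering property and is not $\sigma$-compact \cite{mf88}. Every set below $\omega X$ has the Menger property, which $\omega^\omega$ lacks. So $\omega X$ is neither below $U_1$ nor above $U_2$, and the space $\IR^X\in\QCBZ(\bfPi^1_2)$ is missing from the list. Theorem~\ref{th:main} still applies to it.

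Two questions remain open. We do not know whether regularizability can be removed from Theorem~\ref{th:montel}; it was used only to make the gauges finite on the vertices. Nor do our results classify the locally convex topologies themselves. The degree is an invariant of these topologies, but the proof of Theorem~\ref{th:unique} gives only sequential continuity.

\end{document}
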